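\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corr}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{The exact range of the indecomposability theorem for differential algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a family of irreducible subvarieties through the identity of a differential algebraic group, defined over a common small field, generates a differential algebraic subgroup if and only if the Lie algebra generated by their generic tangent spaces is Kolchin closed. No hypothesis on ranks is needed. We also determine, for every group $G$, all $n$ for which Freitag's indecomposability theorem holds for $n$-indecomposable subsets of $G$, with the optimal number of factors. As an application, the derived subgroup of a connected group is closed exactly when its derived Lie algebra is; with one derivation it is always closed. Finally, we construct groups of Lascar rank $\omega$ and arbitrarily large differential type. These show that the range of $n$ can be far larger than was known.
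\end{abstract}

\maketitle

In an algebraic group, irreducible subvarieties through the identity always generate a closed subgroup. Zilber \cite{Zilber} carried this over to groups of finite Morley rank, and Berline and Lascar \cite{BL} to superstable groups. Their setting includes the differential algebraic groups, that is, the groups definable in the theory $DCF_{0,m}$ of differentially closed fields with $m$ commuting derivations. Freitag \cite[Theorem 3.5]{Freitag} gave a version in which Lascar rank is replaced by the differential type $\tau$: if $\tau(G)=n$, then $n$-indecomposable subsets of $G$ containing the identity generate a definable subgroup.

These theorems give sufficient conditions, and they require the generating sets to be indecomposable at the level of the rank of the ambient group. The case $n\neq\tau(G)$ is left open in \cite[Section 6]{Freitag}. In this paper we replace the sufficient conditions by exact ones.

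We first settle the range of $n$. The \emph{$n$-length} $\ell_n(G)$ counts the steps of type at least $n$ that can occur in a chain of definable subspaces of the Lie algebra of $G$. Theorem \ref{range} says that the indecomposability theorem holds for the $n$-indecomposable subsets of $G$ \emph{if and only if} $\ell_n(G)$ is finite. The generated group $H$ is then a product of at most $2\ell_n(H)$ of the given sets, and this bound is attained. Freitag's theorem is the case $n=\tau(G)$.

Our main result, Theorem \ref{main}, treats a given family, with no assumption on $G$ and no indecomposability. Irreducible definable sets $X_i\ni1$ over a small field generate a definable group $H$ \emph{if and only if} their generic tangent spaces, translated to the identity, generate a definable Lie algebra. That algebra is then the Lie algebra of $H$, and the number of factors is bounded in terms of $H$ alone. This is the differential counterpart of Chevalley's theorem on generated subgroups in characteristic zero \cite[\S7]{Borel}. Kraft and Zaidenberg \cite{KZ} have a related result for ind-groups: a group generated by connected algebraic subgroups is algebraic exactly when the generated Lie algebra is finite dimensional. Our Lie algebras are usually infinite dimensional, and closedness takes the place of finite dimension.

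The principal application in \cite{Freitag} is that strongly connected groups have definable derived subgroups. We prove that for any connected $G$ with Lie algebra $\mf g$, the group $[G,G]$ is definable exactly when $[\mf g,\mf g]$ is. We deduce that every group of type at most one has a definable derived subgroup. This covers all groups when $m=1$, and an example of Cassidy shows that it fails in type two.

To see how far below $\tau(G)$ one can go, we need groups with few subgroups. S\"uer \cite{Suer} showed that the heat equation, which has type one, defines a group of Lascar rank $\omega$. Recently Kowalski \cite{Kowalski} showed that the generic type of the inviscid Burgers equation is minimal, and he reports strongly minimal sets of positive type found with Freitag and Le\'on S\'anchez. Those minimal examples are nonlinear and are not groups. For each $2\le d<m$ we construct a \emph{group} of type $d$ whose proper definable subgroups are all finite dimensional. It follows that for $1\le\tau(G)<m$ the least admissible $n$ can be any integer from $1$ to $\tau(G)$. It also follows that Freitag's notion of indecomposability differs from that of Berline and Lascar, which answers a question in \cite[Remark 3.6]{Freitag} and \cite{Isogeny}.

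Our use of stabilizers follows \cite{Zilber,BL,Freitag}. Extracting a normal subgroup without assuming indecomposability is a familiar device \cite[\S5.4]{WagnerBook}, and groups with an abstract additive dimension are studied in \cite{Wagner}. The linearization of types by tangent spaces comes from \cite{Johnson,Kolchin,MPS}.

Section 1 fixes notation and defines the $n$-length. Section 2 transfers it to types and groups and proves the stabilizer lemmas. Section 3 determines the range of $n$, and Section 4 proves the main theorem. Section 5 concerns derived subgroups, and Section 6 contains the examples.

\section{Definitions and notation}

We work in a large saturated model $\mc U$ of $DCF_{0,m}$, $m\geq1$, with derivations $\Delta=\{\delta_1,\dots,\delta_m\}$. For $0\le n\le m$, let $C_n$ be the field of elements killed by $\delta_{n+1},\dots,\delta_m$, and let $C=C_0$. The letters $E,F$ denote small differential subfields, and $K,L$ small differentially closed ones. Definable means definable with parameters, and topological terms refer to the Kolchin topology. We freely use quantifier elimination, elimination of imaginaries and $\omega$-stability \cite{McGrail}, and the theory of generics and stabilizers \cite{Poizat}. Lascar rank is written $RU$.

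The degree of the Kolchin polynomial $\chi_{a/E}$ is the \emph{differential type} $\tau(a/E)$; it is $-1$ when $a$ is algebraic over $E$. The typical differential dimension is written $a_\tau$. We have
$$\tau(a,b/E)=\max\{\tau(a/E\gen b),\tau(b/E)\}.$$
For $E\subseteq F$ we have $\chi_{a/F}\le\chi_{a/E}$, with equality exactly when $a$ is independent from $F$ over $E$. The type $\tau(X)$ of an $E$-definable set is the maximum of $\tau(a/E)$ for $a\in X$, and it is attained at the generic points when $X$ is irreducible. In particular, $\tau(X)<n$ as soon as all points of $X$ have type less than $n$ over some small field.

By Pillay's theorem \cite{Pillay}, a $K$-definable group $G$ is isomorphic over $K$ to a closed subgroup of $\mathbf G(\mc U)$ for an algebraic group $\mathbf G$ over $K$. (If $G$ is not connected, first embed it in the wreath product $G^0\wr(G/G^0)$.) We fix such an embedding for each group, quotients included. Definable subgroups are closed and satisfy the descending chain condition. The closure $\overline H$ of an abstract subgroup $H$ is the least definable subgroup containing it.

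For $X\subseteq G$ and a definable subgroup $A$, we write $X/A$ for the set of cosets $xA$ with $x\in X$. If $g$ is generic in $G$ over a field $K$ defining $G$ and $A$, then $\tau(gA/K)=\tau(G/A)$.

\begin{defn}[\cite{Freitag}]
Let $n\geq0$. A definable set $X\subseteq G$ is \emph{$n$-indecomposable} if, for every definable subgroup $A$, either $|X/A|=1$ or $\tau(X/A)\geq n$. An $n$-indecomposable subgroup is called \emph{$n$-connected}, and $G$ is \emph{strongly connected} if it is $\tau(G)$-connected.
\end{defn}

There is a least definable subgroup $G_n$ with $\tau(G/G_n)<n$ \cite{CS,Freitag}. It is $n$-connected, invariant under definable automorphisms, and defined over the same parameters as $G$. Definable homomorphic images of $n$-connected groups are $n$-connected.

Let $\mc D=\mc U[\Delta]$ be the ring of linear differential operators. Taking solution sets is an inclusion-reversing bijection from the left submodules of $\mc D^q$ to the definable subgroups of $\mc U^q$ \cite{Cassidy}. We call these subgroups \emph{linear spaces}. They are $C$-vector spaces, and their quotients are again linear spaces. An $E$-definable linear space is given by linear equations over $E$. A linear space has type at most $0$ exactly when it is finite dimensional over $C$.

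\begin{defn}
The \emph{$n$-length} $\ell_n(W)\in\mathbb N\cup\{\infty\}$ of a linear space $W$ is the supremum, over finite chains $0=W_0\le\dots\le W_s=W$ of definable subspaces, of the number of $j$ with $\tau(W_j/W_{j-1})\geq n$.
\end{defn}

\begin{lem}\label{length}
Let $W'\le W$ be linear spaces.
\begin{enumerate}
\item $\ell_n(W)=0$ if and only if $\tau(W)<n$.
\item $\ell_n(W)=\ell_n(W')+\ell_n(W/W')$.
\item If $\tau(W)=n$, then $\ell_n(W)\le a_\tau(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear, and (3) follows from the additivity of the typical dimension. In (2), concatenating chains gives $\geq$. For the other inequality, $W_j/W_{j-1}$ is an extension of $(W_j+W')/(W_{j-1}+W')$ by $(W_j\cap W')/(W_{j-1}\cap W')$. If it has type at least $n$, so does one of these two.
\end{proof}

\section{Tangent spaces and stabilizers}

A \emph{variation} of $E\gen a$ over $E$ is a derivation $\partial:E\gen a\to\mc U$ which vanishes on $E$ and commutes with $\Delta$. Let $T(a/E)$ be the set of all values $\partial a$. This is the $E\gen a$-definable linear space obtained by linearizing at $a$ the equations that $a$ satisfies over $E$. The module of K\"ahler differentials $\Omega_{\mc U/E}$ is a $\mc D$-module with $\delta(dx)=d(\delta x)$, and the submodule of $\mc D^q$ corresponding to $T(a/E)$ is
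$$J(a/E)=\{(A_1,\dots,A_q): \textstyle\sum_j A_j\,da_j=0\}.$$
The following is standard \cite{Johnson,Kolchin}.

\begin{lem}\label{tangent}
\begin{enumerate}
\item The Kolchin polynomial of $T(a/E)$ is $\chi_{a/E}$.
\item If $b$ is a tuple from $E\gen a$, then $\partial a\mapsto\partial b$ is a definable surjective homomorphism $T(a/E)\to T(b/E)$ with kernel $T(a/E\gen b)$.
\item If $E\subseteq F$, then $T(a/F)\subseteq T(a/E)$, with equality if and only if $a$ is independent from $F$ over $E$.
\end{enumerate}
\end{lem}

\begin{proof}
For large $t$, both polynomials in (1) give the dimension of the span of the differentials of the derivatives of $a$ of order at most $t$. Part (3) follows, since linear spaces are irreducible. In (2), there is a matrix of operators $\Lambda$ with $db=\Lambda\,da$ and $\partial b=\Lambda\,\partial a$. An operator $A$ kills the image exactly when $A\Lambda\in J(a/E)$, that is, when $A\in J(b/E)$. So the image is $T(b/E)$. The description of the kernel is immediate.
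\end{proof}

Put $\ell_n(a/E)=\ell_n(T(a/E))$. This depends only on $tp(a/E)$, and is unchanged if $a$ is replaced by a tuple interdefinable with it over $E$. It vanishes exactly when $\tau(a/E)<n$. It does not increase when $E$ is enlarged, it is preserved by nonforking extensions, and
\begin{equation}\label{add}
\ell_n(a,b/E)=\ell_n(a/E\gen b)+\ell_n(b/E).
\end{equation}

From now on $G$ is a differential algebraic group defined over $K$. For $a\in G$ and a variation $\partial$ over $K$, let $\dot a=(\partial a)a^{-1}\in\operatorname{Lie}\mathbf G(\mc U)$, and put
$$\mf t(a/K)=T(a/K)\,a^{-1}.$$
In $K$-rational coordinates on $\operatorname{Lie}\mathbf G$ we have the usual identities
\begin{equation}\label{rules}
(ab)^{\textstyle\cdot}=\dot a+\Ad(a)\dot b,\qquad
\partial(\Ad(a)v)=[\dot a,\Ad(a)v]+\Ad(a)\partial v.
\end{equation}
By Lemma \ref{tangent}(2), variations extend to finitely generated extensions, so we may always assume that $\partial$ is defined on all the elements in such a formula.

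We recall the basic facts about the Lie algebra $\mf g$ of $G$ \cite{Cassidy}, \cite[Chapter VIII]{Kolchin}. It is a $K$-definable linear space and a Lie algebra over $C$, invariant under $\Ad(G)$. It contains every $\mf t(a/K)$, and equals $\mf t(a/K)$ for generic $a$. A $K$-definable surjective homomorphism $\pi:G\to G'$ induces a definable surjective Lie homomorphism $d\pi$, whose kernel is the Lie algebra of $\ker\pi$, and $d\pi(\mf t(a/K))=\mf t(\pi(a)/K)$.

We define $\ell_n(G)=\ell_n(\mf g)$. A linear space is its own Lie algebra, so the notation is consistent. We have $\ell_n(a/K)\le\ell_n(G)$ for all $a\in G$, with equality for generic $a$. If $A\le G$ is $K$-definable and $g$ is generic, then $g$ is generic in its coset, so \eqref{add} gives
\begin{equation}\label{coset}
\ell_n(G)=\ell_n(A)+\ell_n(gA/K).
\end{equation}
The last term is positive exactly when $\tau(G/A)\geq n$, and it equals $\ell_n(G/A)$ when $A$ is normal.

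\begin{lem}\label{orbit}
Let $\mf n\le\mf g$ be a $K$-definable subspace invariant under $\Ad(G)$, and let $M=\mf g/\mf n$.
\begin{enumerate}
\item $\mf n$ is an ideal, and $T(av/K)=[\mf t(a/K),av]$ for $a\in G$ and $v\in M(K)$.
\item If $G$ is connected and $M'\le M$ is a $G$-invariant definable subspace with $[\mf g,M']=0$, then $G$ acts trivially on $M'$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\mf n=0$ the formula in (1) is \eqref{rules}. Let $v\in\mf n$, enlarge $K$ to contain $v$, and take $g$ generic. Variations commute with linear operators over $K$, so $[\mf g,\Ad(g)v]=T(\Ad(g)v/K)\subseteq\mf n$. Applying $\Ad(g^{-1})$ shows that $\mf n$ is an ideal. The quotient map is given by linear operators over $K$, so the formula passes to $M$.

For (2), let $v\in M'$ and again enlarge $K$. For generic $g$ we get $T(gv/K)=0$, so the stabilizer of $v$ has finite index.
\end{proof}

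\begin{lem}\label{normalize}
Let $X\subseteq G$ be an irreducible $K$-definable set containing $1$, with generic point $a$. Let $\mf w\le\mf g$ be a $K$-definable subspace with $[\mf t(a/K),\mf w]\subseteq\mf w$. Then $\Ad(x)\mf w=\mf w$ for all $x\in X$.
\end{lem}

\begin{proof}
Take $v$ generic in $\mf w$ over $K\gen a$. Then $u=\Ad(a^{-1})v$ is generic in $\mf w'=\Ad(a^{-1})\mf w$ over $K\gen a$. For any variation over $K$ we have $\partial v\in\mf w$, and \eqref{rules} gives
$$\partial u=\Ad(a^{-1})(\partial v-[\dot a,v])\in\mf w'.$$
Hence $T(u/K)\subseteq\mf w'=T(u/K\gen a)$, and $u$ is independent from $a$ over $K$. So $\mf w'$ is the locus of $u$ over $K$, and is $K$-definable. The set $\{x\in G:\Ad(x)\mf w'=\mf w\}$ is a $K$-definable coset, hence closed. It contains $a$, so it contains $X$. Taking $x=1$ gives $\mf w'=\mf w$.
\end{proof}

The next lemma is \cite[Proposition 2.16]{Freitag} with length in place of typical dimension. The tuple $a$ is no longer required to have type $n$.

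\begin{lem}\label{stab}
Let $a,b\in G$ be independent over $K$, and let $S$ be the left stabilizer of $tp(a/K)$. If $\ell_n(ba/K)\le\ell_n(a/K)<\infty$, then $\tau(bS/K)<n$.
\end{lem}

\begin{proof}
Let $r=\ell_n(a/K)$, let $p$ be the global nonforking extension of $tp(a/K)$, and let $\tilde b\in K\gen b$ be a code for $bS$. An automorphism over $K$ fixes $bp$ exactly when it fixes $\tilde b$. So $\tilde b$ is interdefinable over $K$ with the canonical base of $bp$. If $(a_j)$ is a Morley sequence of $p$ over $K\gen b$, then $(ba_j)$ is one of $bp$. Thus $\tilde b\in K\gen c$ for some $c=(ba_1,\dots,ba_k)$. Now $\ell_n(c/K)\le kr$ by \eqref{add}, while
$$\ell_n(c/K\gen{\tilde b})\geq\ell_n(c/K\gen b)=\ell_n(a_1,\dots,a_k/K\gen b)=kr.$$
By \eqref{add} again, $\ell_n(\tilde b/K)=0$.
\end{proof}

\begin{prop}\label{core}
Let $H\le G$ be an abstract subgroup, invariant under $\operatorname{Aut}(\mc U/K)$, on which $\ell_n(\,\cdot\,/K)$ is bounded. Then $H$ has a largest $n$-connected definable subgroup $S$. It is $K$-definable and normal in $\overline H$, and $\tau(bS/K)<n$ for all $b\in H$.
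\end{prop}

\begin{proof}
Choose $a\in H$ with $\ell_n(a/K)$ maximal, and let $A$ be the stabilizer of $tp(a/K)$. Every element of $A$ is a quotient of two realizations of this type, so $A\le H$. Given $b\in H$, we may take $a$ independent from $b$, and Lemma \ref{stab} gives $\tau(bA/K)<n$. Put $S=A_n$. Since $\tau(A/S)<n$, we also have $\tau(bS/K)<n$.

If $B\le H$ is definable and $n$-connected, then $\tau(B/S)<n$, so $B\le S$. Thus $S$ is the largest such subgroup, and is normalized by $H$. Its normalizer is definable, and so contains $\overline H$.
\end{proof}

\section{Indecomposability}

Let $(X_i)_{i\in I}$ be any family of definable subsets of $G$ containing $1$, and suppose $\ell_n(G)<\infty$. A \emph{$k$-product} is a set $X_{i_1}\cdots X_{i_k}$. Let $r_k$ be the maximum of $\ell_n(a/L)$, where $a$ lies in a $k$-product $Y$ and both $G$ and $Y$ are defined over $L$. Then
$$0=r_0\le r_1\le\dots\le\ell_n(G).$$

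\begin{lem}\label{products}
Let $Y,L,a$ attain $r_k$, and let $S$ be the stabilizer of $tp(a/L)$.
\begin{enumerate}
\item $S\subseteq YY^{-1}$ and $\ell_n(S)\le r_k$.
\item If $r_{k+t}=r_k$, then $\tau(Z/S)<n$ for every $t$-product $Z$.
\item If $r_k=\ell_n(G)$, then $\tau(G/S)<n$.
\end{enumerate}
\end{lem}

\begin{proof}
The inclusion holds because each element of $S$ is a quotient of two realizations of $tp(a/L)$. For $s$ generic in $S$ over $L\gen a$, we have
$$\ell_n(S)=\ell_n(sa/L\gen a)\le\ell_n(sa/L)=r_k.$$
For (2), pass to a nonforking extension so that $Z$ is defined over $L$; this does not change $S$. Given $b\in Z$, take $a$ independent from $b$. Then $\ell_n(ba/L)\le r_{k+t}=\ell_n(a/L)$, and Lemma \ref{stab} applies. In (3) it applies to every $b\in G$.
\end{proof}

For the converse direction we must turn subspaces of $\mf g$ into subgroups. An \emph{$n$-tower} is an infinite chain $A^0\le A^1\le\cdots$ of definable subgroups with $\tau(A^{j+1}/A^j)\geq n$ for all $j$. A tower in a definable subquotient of $G$ lifts to a tower in $G$. We use two published results.

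The first is the Manin homomorphism \cite{Buium,Marker}. If $\mathbf A$ is an abelian variety over an ordinary differentially closed field, there is a definable homomorphism from $\mathbf A$ to a power of $\mathbb G_a$ whose kernel has type $0$. The same is true of $\mathbb G_m$, by the logarithmic derivative, and trivially of $\mathbb G_a$.

The second is due to Berline and Lascar \cite[Chapters V and VI]{BL}. Let $G$ be $\omega$-stable with $\omega^\alpha\le RU(G)<\omega^{\alpha+1}$. Then $G$ has a commutative definable subgroup of rank at least $\omega^\alpha$. Its $\alpha$-connected component $A$, in the sense of Lascar rank, again has rank at least $\omega^\alpha$. By their indecomposability theorem, the normal closure of $A$ is definable and is a product of finitely many conjugates of $A$.

\begin{prop}\label{tower}
If $\ell_n(G)=\infty$, then $G$ has an $n$-tower.
\end{prop}

\begin{proof}
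Suppose first that $G$ is a linear space. Let $A^0=0$, and let $A^{j+1}\geq A^j$ be minimal with $\tau(A^{j+1}/A^j)\geq n$. Minimality gives $\ell_n(A^{j+1}/A^j)=1$. So $\ell_n(G/A^{j+1})=\infty$, and the construction never stops.

Next let $G$ be commutative. We may assume that it is connected. Its Zariski closure has a finite filtration whose factors are $\mathbb G_a$, $\mathbb G_m$ or abelian varieties. By \eqref{coset} we may pass to a subquotient and assume $G\le\mathbf A(\mc U)$, with $\mathbf A$ of one of these kinds. Let $\mu_j$ be a Manin homomorphism for the ordinary differential field $(\mc U,\delta_j)$, and let $\mu=(\mu_1,\dots,\mu_m)$. For every $j$, the coordinates of a point of $\ker\mu$ satisfy nontrivial equations in $\delta_j$ alone over the field of definition. Hence $\tau(\ker\mu)\le0$, and $\ell_n(\ker\mu)<\infty$. So $\mu(G)$ is a linear space of infinite $n$-length, and the first case applies.

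In general we use induction on $RU(G)$. Take $A$ as in the theorem of Berline and Lascar, with normal closure $N$. If $\ell_n(A)=\infty$, we are done. Otherwise $\ell_n(N)<\infty$ by \eqref{add}, since $N$ is a finite product of conjugates of $A$. Then $\ell_n(G/N)=\infty$. By the Lascar inequality $\omega^\alpha+RU(G/N)\le RU(G)<\omega^{\alpha+1}$, so $RU(G/N)<RU(G)$, and induction applies.
\end{proof}

\begin{thm}\label{range}
Let $G$ be a differential algebraic group and $n\geq0$. The following are equivalent.
\begin{enumerate}
\item Every family of $n$-indecomposable definable subsets of $G$ containing $1$ generates a definable subgroup.
\item $G$ has no infinite strictly ascending chain of $n$-connected definable subgroups.
\item $\ell_n(G)<\infty$.
\end{enumerate}
When these hold, the group $H$ generated in \textup{(1)} is $n$-connected and is a product of at most $2\ell_n(H)$ members of the family.
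\end{thm}

\begin{proof}
By saturation, the union of a strictly ascending sequence of definable subgroups is not definable. So (1) implies (2).

If (3) fails, take an $n$-tower $(A^j)$. The groups $(A^j)_n$ form an ascending chain. An equality $(A^j)_n=(A^{j+1})_n$ would give $\tau(A^{j+1}/A^j)<n$, so the chain is strict. Thus (2) implies (3).

Assume (3), and let $(X_i)$ be a family as in (1). Let $k$ be least with $r_{k+1}=r_k$, so that $k\le r_k$. Take $Y,L,a,S$ as in Lemma \ref{products}. Then $\tau(X_i/S)<n$ for all $i$. Since $X_i$ is $n$-indecomposable and contains $1$, we get $X_i\subseteq S$. Hence
$$H\subseteq S\subseteq YY^{-1}\subseteq H,$$
and $H=S$ is definable. The type $tp(a/L)$ lies in $H$ and has stabilizer $H$, so $H$ is connected and this is its generic type. Every element of $H$ is a product of two generics, so $H=YY$. This is a $2k$-product, and $k\le r_k=\ell_n(H)$. Finally, $\tau(X_i/H_n)<n$ gives $X_i\subseteq H_n$ for all $i$, so $H=H_n$.
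\end{proof}

When $n=\tau(G)$, condition (3) holds by Lemma \ref{length}, and we recover \cite[Theorem 3.5]{Freitag}. Groups for which it holds with smaller $n$ are given in Section \ref{examples}.

\begin{exam}
The bound $2\ell_n(H)$ is attained for every $0\le n\le m$ and every value of the length. The additive group $C_n$ is $n$-connected and has $n$-length $1$. Let $H=(C_n)^r$, and let $X_i$ be the $i$th coordinate axis with the $i$th basis vector removed. These sets are $n$-indecomposable and generate $H$. To obtain $(1,\dots,1)$, each of them must be used at least twice.
\end{exam}

\section{An exact criterion for definability}

We now drop the hypothesis of indecomposability. The first step is a test by quotients, with a uniform bound. For a connected group $G$ put
$$w(G)=\sum_{n=0}^m d_n(d_n+1),\qquad d_n=\ell_n(G_n/G_{n+1}).$$
Each $d_n$ is finite, because $\tau(G_n/G_{n+1})\le n$.

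\begin{prop}\label{quotients}
Let $G$ be connected, and let $(X_i)$ be a family of definable subsets which contain $1$ and generate a dense subgroup. Suppose that $\max_i\tau(X_i/N)=\tau(G/N)$ for every definable normal subgroup $N$. Then $G$ is a product of at most $w(G)$ of the sets $X_i^{\pm1}$.
\end{prop}

\begin{proof}
We may assume that the family is closed under inversion. We use induction on $n=\tau(G)$; for $n=-1$ the group is trivial. Let $d=d_n=\ell_n(G)$, and define $r_k$ as in Section 3. We claim that
\begin{equation}\label{growth}
r_k=j<d\quad\text{implies}\quad r_{k+j+1}>j.
\end{equation}
Suppose instead that $r_{k+j+1}=j$, and take $S$ as in Lemma \ref{products}. Let $I^t$ be the intersection of the groups $bSb^{-1}$, where $b$ runs through all $t$-products. It is a finite intersection, by the descending chain condition. The groups $N^t=(I^t)_n$ form a descending chain of $n$-connected groups of $n$-length at most $j$. By \eqref{coset}, each strict inclusion lowers the length. So $N^t=N^{t+1}$ for some $t\le j$; call this group $N$.

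For $x\in X_i$ we have $I^{t+1}\le xI^tx^{-1}$, and hence $N\le xNx^{-1}$. The same holds for $x^{-1}$. So $N$ is normalized by a dense subgroup, and is normal in $G$.

If $b$ lies in a $t$-product, then $x\,bSb^{-1}\mapsto xbS$ embeds $X_i/bSb^{-1}$ in $Z/S$ for a $(t+1)$-product $Z$. By Lemma \ref{products}(2), this set has type less than $n$. Therefore $\tau(X_i/I^t)<n$, and so $\tau(X_i/N)<n$, for all $i$. The hypothesis now gives $\tau(G/N)<n$. Then $d=\ell_n(N)\le j$, a contradiction. This proves \eqref{growth}.

It follows that $r_k=d$ for $k=d(d+1)/2$. By Lemma \ref{products}(1) and (3), we have $G_n\subseteq YY^{-1}$ for some $k$-product $Y$. The images of the $X_i$ in $G/G_n$ satisfy the hypotheses of the proposition. That group has type less than $n$, and $w(G/G_n)=w(G)-d(d+1)$. Induction finishes the proof.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a differential algebraic group, and let $(X_i)$ be a family of irreducible definable subsets containing $1$, all defined over $K$. Let $H$ be the group they generate. Let $\mf l\subseteq\mf g$ be the Lie algebra over $C$ generated by the spaces $\mf t(a/K)$, where $a$ runs through the generic points over $K$ of the $X_i$. The following are equivalent.
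\begin{enumerate}
\item $H$ is definable.
\item $\mf l$ is definable.
\item $\max_i\tau(X_i/N)=\tau(\overline H/N)$ for every definable normal subgroup $N$ of $\overline H$.
\end{enumerate}
When these hold, $H$ is connected, its Lie algebra is $\mf l$, and it is a product of at most $w(H)$ of the sets $X_i^{\pm1}$.
\end{thm}

\begin{proof}
We may assume $G=\overline H$. This group is connected, since each $X_i$ lies in its identity component. If (1) holds, then $H$ is a finite product of sets $X_i^{\pm1}$ by saturation, and (3) follows. Conversely, (3) implies (1) and the bound, by Proposition \ref{quotients}.

\emph{Proof that \textup{(2)} implies \textup{(1)}.} We use induction on $n=\max_i\tau(X_i)$. If $n=-1$, then $H$ is trivial. Let $n\geq0$. For $a$ generic in $X_i$, the space $\mf t(a/K)$ is defined over $K\gen a$ and has type at most $n$, so all its elements have type at most $n$ over $K$. The same is then true of sums of iterated brackets of such elements. As $\mf l$ is definable, we conclude that $\tau(\mf l)\le n$, and so $\ell_n(\mf l)<\infty$.

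The space $\mf l$ is invariant under $\operatorname{Aut}(\mc U/K)$, hence $K$-definable. By Lemma \ref{normalize} it is invariant under $\Ad(H)$. Let $H'\le H$ be generated by the generic points of the $X_i$. This is a dense subgroup of $G$, invariant under $\operatorname{Aut}(\mc U/K)$. By \eqref{rules}, $\mf t(h/K)\subseteq\mf l$ for every $h\in H'$, so $\ell_n(h/K)\le\ell_n(\mf l)$.

Proposition \ref{core} now gives a $K$-definable subgroup $S\le H'$, normal in $G$. Writing $\pi:G\to G/S$ for the quotient map, we have $\tau(\pi(X_i))<n$ for all $i$. The sets $\pi(X_i)$ are irreducible, and their generic points are the images of those of the $X_i$. So the Lie algebra attached to this new family is $d\pi(\mf l)$, which is definable. By induction $\pi(H)$ is definable, and since $S\le H$, so is $H$.

\emph{Proof that \textup{(1)} implies $\mf l=\mf g$.} Here $G=H=X_{i_1}^{\pm1}\cdots X_{i_s}^{\pm1}$. If the $a_j\in X_{i_j}$ are independent generics, then $g=a_1^{\pm1}\cdots a_s^{\pm1}$ is generic in $G$. By \eqref{rules},
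\begin{equation}\label{span}
\mf g=\mf t(g/K)=\sum_{h\in G}\Ad(h)\mf l.
\end{equation}
Every $K$-definable ideal $\mf n$ of $\mf l$ is invariant under $\Ad(G)$, by Lemma \ref{normalize}. Choose such an ideal with $k=\tau(\mf g/\mf n)$ minimal, and suppose that $k\geq0$.

Apply Proposition \ref{core}, with $k$ in place of $n$, to the subgroup $\mf l/\mf n$ of $\mf g/\mf n$, and let $\mf s$ be the resulting subspace. For $\xi\in\mf l$, the space $[\xi,\mf s]$ is a $k$-connected definable subgroup of $\mf l/\mf n$, so it lies in $\mf s$. We may therefore replace $\mf n$ by the preimage of $\mf s$. By minimality $k$ is unchanged, and now \emph{every element of $\mf l/\mf n$ has type less than $k$ over $K$}.

Let $N$ be the kernel of the action of $G$ on $M=\mf g/\mf n$. It is the pointwise stabilizer of finitely many $v_1,\dots,v_q\in M$, which may be chosen in $M(K)$. Let $a$ be a generic point of some $X_i$. By Lemma \ref{orbit}, the space $T(av_j/K)=[\mf t(a/K),av_j]$ is a definable image of $(\mf t(a/K)+\mf n)/\mf n$. The latter is a definable subspace of $\mf l/\mf n$, so it has type less than $k$. Thus $\tau(av_j/K)<k$ for all $j$, and $\tau(aN/K)<k$. It follows that $\tau(G/N)=\tau(gN/K)<k$.

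By \eqref{span}, each element of $M$ is a sum of elements $hv$ with $h\in G$ and $v\in\mf l/\mf n$. Such an element is definable over $K$ from $hN$ and $v$, so it has type less than $k$. Hence $\tau(M)<k$, a contradiction. So $k=-1$, and $\mf g=\mf n\subseteq\mf l$.
\end{proof}

\begin{corr}
A small family of connected differential algebraic subgroups generates a closed subgroup if and only if their Lie algebras generate a closed Lie subalgebra.
\end{corr}

In contrast with the bound in Theorem \ref{range}, we do not claim that $w(H)$ is optimal.

\section{Definability of derived subgroups}

We write $[\mf g,\mf g]$ for the span of the brackets, without taking a closure.

\begin{lem}\label{central}
Suppose that $\ell_n(\,\cdot\,/K)$ is bounded on $[G,G]$. Then $G$ has a $K$-definable normal subgroup $S\le[G,G]$ such that $(G/S)_n$ is central in $G/S$.
\end{lem}

\begin{proof}
Apply Proposition \ref{core} to $[G,G]$. The resulting group $S$ is normal in $G$ by its maximality. In $G/S$ the set of commutators has type less than $n$, and hence so does every conjugacy class. So every centralizer contains $(G/S)_n$.
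\end{proof}

\begin{thm}\label{derived}
Let $G$ be a connected differential algebraic group. Then $[G,G]$ is definable if and only if $[\mf g,\mf g]$ is definable. In that case $[\mf g,\mf g]$ is the Lie algebra of $[G,G]$.
\end{thm}

\begin{proof}
Let $\mf e=\sum_{g\in G}(\Ad(g)-1)\mf g$. By \eqref{rules}, $(ab)^{\textstyle\cdot}\equiv\dot a+\dot b$ modulo $\mf e$. Therefore
\begin{equation}\label{comm}
\mf t(h/K)\subseteq\mf e\qquad\text{for all }h\in[G,G].
\end{equation}

Suppose that $[\mf g,\mf g]$ is definable. We use induction on $n=\tau(G/Z(G))$; for $n=-1$ the group is commutative. The bracket factors through the Lie algebra of $G/Z(G)$, so every bracket has type at most $n$ over $K$. Hence $\tau([\mf g,\mf g])\le n$. By Lemma \ref{orbit}(2), $G$ acts trivially on $\mf g/[\mf g,\mf g]$, so $\mf e\subseteq[\mf g,\mf g]$. By \eqref{comm}, Lemma \ref{central} applies. For $G'=G/S$ we have $\tau(G'/Z(G'))<n$, and the derived Lie algebra of $G'$ is a definable image of $[\mf g,\mf g]$. By induction $[G',G']$ is definable, and hence so is $[G,G]$.

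Conversely, suppose that $[G,G]$ is definable, with Lie algebra $\mf h$. The quotient by $[G,G]$ is commutative, so $[\mf g,\mf g]\subseteq\mf h$. Also $\mf h\subseteq\mf e$, by \eqref{comm}. Choose a $K$-definable $\Ad(G)$-invariant subspace $\mf n\subseteq[\mf g,\mf g]$ with $k=\tau(\mf h/\mf n)$ minimal, and suppose that $k\geq0$. Proposition \ref{core} applies to $[\mf g,\mf g]/\mf n\le\mf h/\mf n$, and the subspace it produces is $G$-invariant by maximality. After enlarging $\mf n$, we may thus assume that every element of $[\mf g,\mf g]/\mf n$ has type less than $k$ over $K$.

Let $M=\mf g/\mf n$ and $v\in M$. Take $L\supseteq K$ containing $v$, and $g$ generic over $L$. By Lemma \ref{orbit}(1), $\tau(gv/L)=\tau([\mf g,gv])<k$. So $G_k$ fixes $v$, and hence acts trivially on $M$. For $\xi\in\mf g$, the space $[\xi,M_k]$ is $k$-connected of type less than $k$, so it is zero. By Lemma \ref{orbit}(2), $G$ acts trivially on $M_k$.

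Consequently, for all $g\in G$ and $v\in M$, the element $gv-v$ is definable over $K$ from $gG_k$ and $v+M_k$. It therefore has type less than $k$. Since $\mf h\subseteq\mf e$, we get $\tau(\mf h/\mf n)<k$, a contradiction. So $\mf h=\mf n=[\mf g,\mf g]$.
\end{proof}

\begin{corr}\label{typeone}
Let $G$ be a differential algebraic group, not necessarily connected. Suppose that $\ell_n(G)<\infty$ and $\tau(G/G_n)\le0$ for some $n$. Then $[G,G]$ is definable. In particular this is so whenever $\tau(G)\le1$, and for every $G$ when $m=1$.
\end{corr}

\begin{proof}
Suppose first that $G$ is connected. Take $S$ from Lemma \ref{central}, and let $G'=G/S$. The image of $G_n$ is central in $G'$, so $\tau(G'/Z(G'))\le0$. The center of the Lie algebra $\mf g'$ then has finite codimension over $C$. So $[\mf g',\mf g']$ is finite dimensional, hence definable, and Theorem \ref{derived} applies to $G'$.

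In general, $G^0$ satisfies the hypothesis, so we may factor out $[G^0,G^0]$ and assume that $G^0$ is commutative. For $g\in G$, the map $x\mapsto[g,x]$ is then a definable endomorphism of $G^0$ which depends only on $gG^0$. So $[G,G^0]$ is definable, and we may factor it out too. Now the center has finite index, and the derived subgroup is finite by Schur's theorem.

If $\tau(G)\le1$, the hypothesis holds with $n=1$.
\end{proof}

The corollary contains \cite[Theorem 4.4]{Freitag}, which is the case $n=\tau(G)$ and $G=G_n$. The bound $\tau(G)\le1$ is sharp: Cassidy's Heisenberg group \cite[Example 4.1]{Freitag} has type two, and its derived subgroup is not definable.

\section{Groups of large type and Lascar rank \texorpdfstring{$\omega$}{omega}}\label{examples}

Fix $2\le d<m$ and put $r=d+1$. Choose $f\in C_r$ differentially transcendental over $\mathbb Q$ with respect to $\delta_1,\dots,\delta_r$. Let $E=\mathbb Q\gen f$, and define
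$$P=\delta_1^2+\dots+\delta_r^2-f,\qquad V_d=\{y\in C_r:Py=0\}.$$
This linear space has type $d$. Let $\Theta'$ be the set of monomials in $\delta_1,\dots,\delta_r$ of degree at most one in $\delta_1$. Each derivative of $y\in V_d$ is an $E$-linear combination of elements $\theta y$, $\theta\in\Theta'$, of no greater order.

The construction is in the spirit of the nonholonomic simple modules of Stafford \cite{Stafford} and Bernstein and Lunts \cite{BernsteinLunts}. Differentially transcendental coefficients are used to prove minimality in \cite{DF}, and K\"ahler differentials to prove independence of solutions in \cite{Kowalski}.

\begin{prop}\label{independent}
If $y_1,\dots,y_k\in V_d$ are linearly independent over $C$, then the elements $\theta y_i$, for $\theta\in\Theta'$ and $1\le i\le k$, are algebraically independent over $E$.
\end{prop}

\begin{proof}
We use induction on $k$, and suppose that these elements are dependent. Let $R=C_r[\xi_1,\dots,\xi_r]/(\sigma)$, where $\sigma=\sum_j\xi_j^2$. Since $r\geq3$, this is the homogeneous coordinate ring of an irreducible projective quadric $\Sigma$ over the algebraically closed field $C_r$. The monomials of degree at most one in $\xi_1$ form a basis of $R$. Let $D=\sum_j\xi_j\delta_j$, where the $\delta_j$ act on coefficients. This is a derivation of $C_r[\xi]$ and of $R$.

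\emph{Step 1. There are forms $a_1,\dots,a_k$ of a common degree, not all zero in $R$, such that}
\begin{equation}\label{symbol}
\sum_{i=1}^k a_i\,D^sy_i=0\quad\text{in }R,\text{ for all }s\geq0.
\end{equation}
Let $\mc D'=C_r[\delta_1,\dots,\delta_r]$. In the $\mc D'$-module $\Omega=\Omega_{C_r/\mathbb Q}$ we have $P\,dy_i=y_i\,df$, and no nonzero operator kills $df$. The assumed dependence gives a relation $\sum_iA_i\,dy_i=B\,df$. Here $B\in\mc D'$, and the $A_i$ lie in the $C_r$-span of $\Theta'$ and are not all zero.

The ring $\mc D'$ is a Noetherian domain. So it has a skew field of fractions $Q$, to which the order extends as a degree function. In $Q\otimes_{\mc D'}\Omega$ we have $df\neq0$ and $dy_i=P^{-1}y_i\,df$. Hence $\sum_iA_iP^{-1}y_i=B$ in $Q$.

Define operators by $Y_{i,0}=y_i$ and $Y_{i,s+1}=\frac12[P,Y_{i,s}]$. Then $Y_{i,s}$ has order at most $s$, and its symbol in degree $s$ is $D^sy_i$. Put $B_s=\sum_iA_iP^{-1}Y_{i,s}$. We have $B_0=B$ and
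$$\sum_iA_iY_{i,s}=B_sP+2B_{s+1},$$
so every $B_s$ lies in $\mc D'$. Let $q$ be the largest order of the $A_i$, and let $a_i$ be the symbol of $A_i$ in degree $q$. These forms have degree at most one in $\xi_1$, so they are not all zero in $R$. The order of $B_s$ is at most $q+s-2$. Taking symbols in degree $q+s$ in the last display gives \eqref{symbol}.

For $k=1$, the case $s=0$ is already a contradiction. So let $k\geq2$.

\emph{Step 2. At every point of $\Sigma$, the matrix $(D^sy_i)_{s\geq0,\,i<k}$ has rank $k-1$.}
For $y\in V_d$ we have $D^sy=\sum_{|\alpha|=s}\frac{s!}{\alpha!}(\delta^\alpha y)\xi^\alpha$. The Laplacian of this form with respect to $\xi$ is $s(s-1)D^{s-2}(fy)$. No nonzero multiple of $\sigma$ is harmonic, so a form is determined, $\mathbb Q$-linearly, by its class in $R$ and its Laplacian. By induction on $s$, the coordinates in $R$ of $y,Dy,\dots,D^sy$ therefore span over $E$ all derivatives of $y$ of order at most $s$. The number of these coordinates is the number of $\theta\in\Theta'$ of order at most $s$. By the inductive hypothesis on $k$, it follows that the coordinates of all the $D^sy_i$ with $i<k$ are algebraically independent over $\mathbb Q$.

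Consider the space of matrices $(h_{s,i})$, for $0\le s\le(k-1)r$ and $i<k$, with $h_{s,i}\in R$ homogeneous of degree $s$. Since $\Sigma$ is projective, the matrices whose rank drops at some point of $\Sigma$ form a Zariski closed subset defined over $\mathbb Q$. This subset is proper. Indeed, take $h_{s,i}=\xi_j^s$ when $s=(i-1)r+j$ with $1\le j\le r$, and $h_{s,i}=0$ otherwise; this matrix has rank $k-1$ wherever some $\xi_j\neq0$. A matrix with algebraically independent coordinates lies outside the subset, which proves Step 2.

\emph{Step 3.} By \eqref{symbol} and Step 2, $a_k\neq0$ in $R$. The rational functions $c_i=-a_i/a_k$ on $\Sigma$ satisfy
$$D^sy_k=\sum_{i<k}c_i\,D^sy_i\qquad(s\geq0).$$
By Step 2 and Cramer's rule they are regular on all of $\Sigma$, so $c_i\in C_r$. Applying $D$, and subtracting the equation for $s+1$, gives $\sum_{i<k}(Dc_i)D^sy_i=0$ in $R$ for all $s$. By Step 2, each linear form $Dc_i=\sum_j(\delta_jc_i)\xi_j$ vanishes on $\Sigma$, and hence is zero. So $c_i\in C$. The equation for $s=0$ now contradicts the linear independence of the $y_i$.
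\end{proof}

\begin{thm}\label{thin}
For $2\le d<m$, the group $V_d$ has type $d$, and each of its proper closed subsets lies in a finite dimensional $C$-subspace. In particular, $RU(V_d)=\omega$, and $\ell_n(V_d)=1$ for $1\le n\le d$.
\end{thm}

\begin{proof}
By Proposition \ref{independent}, elements of $V_d$ which are linearly independent over $C$ are independent generic points over $E$. Let $Z$ be a proper closed subset, defined over $E\gen b$ for a finite tuple $b$. If $Z$ spanned an infinite dimensional space, it would contain an infinite sequence of generics, independent over $E$. Each of them would fork with $b$ over $E$, which contradicts superstability.

Thus all proper definable subgroups have type at most $0$, which gives the lengths. Every forking extension of the generic type has finite rank, so $RU(V_d)\le\omega$. Equality holds because $V_d$ has subspaces of every finite dimension.
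\end{proof}

Let $\nu(G)$ be the least $n\geq0$ with $\ell_n(G)<\infty$. By Theorem \ref{range}, the indecomposability theorem holds for the $n$-indecomposable subsets of $G$ exactly when $n\geq\nu(G)$.

\begin{corr}
The pairs $(\tau(G),\nu(G))$ which occur for infinite differential algebraic groups are precisely $(0,0)$, $(m,m)$, and $(d,e)$ with $1\le e\le d<m$.
\end{corr}

\begin{proof}
We have $\nu(G)\le\tau(G)$ by Lemma \ref{length}. Since $\ell_0(G)=\dim_C\mf g$, we have $\nu(G)=0$ only when $\tau(G)=0$. For $e\geq1$, the kernels of the powers of $\delta_1$ on $C_e$ form an $(e-1)$-tower. So $\tau(C_e)=\nu(C_e)=e$, and this is also true for $e=0$. If $\tau(G)=m$, some coordinate projection maps $\mf g$ onto $\mc U=C_m$, so $\nu(G)=m$. Finally, for $1\le e<d<m$, the group $V_d\times C_e$ gives the pair $(d,e)$.
\end{proof}

So the range $n\geq\tau(G)$ cannot be enlarged for any group when $m\le2$, and can be enlarged for suitable groups whenever $m\geq3$.

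\begin{rem}
The tower above and the Lascar inequality give $RU(C_2)\geq\omega^2$. For $m\geq3$, the group $V_2\times C_2$ is therefore strongly connected of rank at least $\omega^2$, while it has a quotient of rank $\omega$. So it is not connected in the sense of Berline and Lascar at the level of its own rank. This answers \cite[Question 1.3]{Isogeny} negatively, and separates the two notions of indecomposability compared in \cite[Remark 3.6]{Freitag}.

For $m\geq4$, Theorem \ref{range} applies to $G=V_3\times C_2$ with $n=2$, and both factors are $2$-indecomposable. Neither earlier theorem admits both factors as generating sets. Freitag's excludes $C_2$, whose type is less than $\tau(G)$, and that of Berline and Lascar excludes $V_3$, whose rank is less than $\omega^2$.
\end{rem}

\end{document}
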